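\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bL}{\bar{\Lambda}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{im}

\begin{document}
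\title[Ising vectors and Moonshine for integral group rings]
{Ising vectors, the Leech lattice modulo $2$, and the
Carnahan--Urano conjecture on Moonshine for integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{17B69, 20C20, 20D08, 11F22}

\begin{abstract}
Carnahan and Urano conjectured that every complex valued
homomorphism of the integral representation ring of a subgroup of the
Monster sends the self-dual form of the Moonshine vertex operator
algebra to a Hauptmodul. We show that this conjecture is false. We
first prove that the self-dual form contains $32e$ for every Ising
vector $e$. The Ising vectors attached to the sublattices
$\sqrt{2}E_8$ of the Leech lattice are then used to identify the Tate
cohomology of a $2B$-involution in weight two. This involution and two
Miyamoto involutions generate a group of order $8$ whose
representation ring has homomorphisms $\phi_s$, $s\in\C^\times$, with
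value $6(s^2+s^{-2})+4(s+s^{-1})+16$ on the weight two lattice. The
conjecture also fails for every other Monster invariant integral form.
As a second application, we prove that the Conway--Norton lattice in
the Griess algebra is unimodular.
\end{abstract}
\maketitle

\section{Introduction}
The Monster simple group $\M$ is the automorphism group of the
Moonshine vertex operator algebra (VOA)
$V^\natural=\bigoplus_{n\ge 0}V^\natural_n$ of Frenkel, Lepowsky and
Meurman \cite{flm}. Borcherds \cite{b1} proved the prediction of
Conway and Norton \cite{cn} that the graded trace of every element of
$\M$ is a Hauptmodul. There is a counterpart in positive
characteristic, which was conjectured by Ryba \cite{ryba} and
developed by Borcherds and Ryba \cite{br,b3}. It produces Hauptmoduln
from the Tate cohomology of an element of prime order with
coefficients in an integral form of $V^\natural$. Invariant integral
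forms were found by Dong and Griess \cite{dg}. The self-dual form
$V^\natural_\Z=\bigoplus_{n\ge0}M_n$ required by the modular theory
was constructed by Carnahan \cite{car}.

Carnahan and Urano \cite{cu} proposed a common generalization of the
two theories. For a subgroup $G$ of $\M$, let $\Rep_\Z(G)$ be the
ring generated by the isomorphism classes of $\Z G$-lattices, with
direct sum as addition and tensor product as multiplication. Traces
of elements and Brauer characters on Tate cohomology both give ring
homomorphisms $\phi:\Rep_\Z(G)\to\C$. Their conjecture asserts that
for \emph{every} $G$ and \emph{every} ring homomorphism $\phi$, the
series
\begin{equation}\label{eq:T}
T_\phi=\sum_{n\ge 0}\phi(M_n)\,q^{n-1}=q^{-1}+\phi(M_2)\,q+\cdots
\end{equation}
is the $q$-expansion of a Hauptmodul. They also allow other subrings
of $\C$ as coefficients. They proved that these series satisfy a weak
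form of replicability, and they verified the conjecture for the cyclic
groups generated by $4A$-elements.

In this article we disprove the conjecture. We exhibit an elementary
abelian subgroup $G_0$ of order $8$ and, for each $G$ with
$G_0\le G\le\M$, homomorphisms $\phi_s:\Rep_\Z(G)\to\C$,
$s\in\C^\times$, such that
\begin{equation}\label{eq:main}
T_{\phi_s}=q^{-1}+(6u^2+4u+4)\,q+\cdots\in q^{-1}\Z[u][[q]],
\qquad u=s+s^{-1}.
\end{equation}
For every integer $u\ge 219$ this series has nonnegative integer
coefficients and is not a Hauptmodul for any discrete group. The
failure does not depend on the choice of the form. For any
$\M$-invariant integral form, self-dual or not, the coefficient of $q$
is $6u^2+4u+4$ or $6u^2+4u+2$.

Our method comes from the work of Lam, Yamada and Yamauchi \cite{lyy}
on McKay's $E_8$ observation. They took the conformal vector
\begin{equation}\label{eq:ehat}
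\hat e=\frac1{16}\om+\frac1{32}\sum_{\al\in E_8,\ (\al,\al)=2}
e^{\sqrt2\al}\in V_{\sqrt2E_8}
\end{equation}
of Dong, Li, Mason and Norton \cite{dlmn}, twisted it by characters
of the lattice, and obtained inner products by counting roots. They
also identified its Miyamoto involution with a lift of $-1$, and
carried it to the Leech lattice VOA along an embedding of
$\sqrt2{E_8}^3$ into the Leech lattice $\Lambda$. We use the same
construction modulo $2$. The vectors $32\hat e$ turn out to lie in
$M_2$, and the roots contribute an even number to their inner
products. This ties the Tate cohomology of a $2B$-involution to the
exterior square of $\Lambda/2\Lambda$. The Miyamoto involutions coming
from $\sqrt2{E_8}^3$ act on $\Lambda/2\Lambda$ as a four-group, for
which it is a sum of Heller translates of the trivial module. Such
modules carry the continuous parameter $s$.

The homomorphisms of the representation ring of a four-group which we
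use go back to Conlon \cite{conlon} (see also \cite{bp}). Restriction
to a four-group is a known test for non-algebraic modules, and Craven
\cite{craven} applied it to a number of sporadic groups. Here we apply
it after taking Tate cohomology, and we find in particular that the
simple $\F_2\M$-module of dimension $196882$ is not algebraic.

The integrality of $32\hat e$ also settles an older question. Conway
(\cite{c1}, \cite[Chapter 29]{cs}) reports a result of Norton on the
lattice $L$ spanned by the identity of the Griess algebra, the
transposition vectors, and their products in pairs. It says that $L$
is integral and closed under multiplication, and that $L^*/L$ is
cyclic of order a power of $4$. They expected $L$ to be unimodular.
Carnahan's theorem provides an invariant unimodular lattice, namely
$M_2$, but $M_2$ does not contain the identity. We prove, without
using Norton's result, that $L$ is a $2$-neighbor of $M_2$ and is
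therefore unimodular.

We fix some terminology. The Griess algebra is $V_2^\natural$ with the
product $v*w=v_1w$ and the invariant inner product given by
$v_3w=\la v,w\ra\mathbf 1$. Its identity is $\om/2$, where $\om$ is
the Virasoro element, and $\la\om,\om\ra=12$. An \emph{Ising vector}
is a conformal vector $e$ which generates the Virasoro VOA
$L(1/2,0)$. Its Miyamoto involution \cite{m1} is denoted by $\tau_e$.
The vectors $t=32e$ are Conway's \emph{transposition vectors}, and
$\la\,\cdot\,,\cdot\,\ra$ is twice his inner product (cf.
\cite[Section 5]{lyy}). We write $\Z_2$ for the $2$-adic integers, and
$\bar N=N/2N$ for a lattice $N$ over $\Z$ or $\Z_2$. The word
\emph{Hauptmodul} is used in a wide sense. It means a holomorphic
function on the upper half plane which is invariant under some
discrete subgroup of $PSL_2(\R)$ and separates its orbits.

The article is arranged as follows. In Section 2 we state the results
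quoted from the literature and show that the transposition vectors lie
in $M_2$. In Section 3 we determine the Tate cohomology of a
$2B$-involution on the simple module of dimension $196882$. In Section
4 we define $G_0$ and decompose this cohomology under it. The
counterexample is given in Section 5, and the Conway--Norton lattice
is treated in Section 6.

\section{Ising vectors in the self-dual form}\label{S2}
In this section, we locate the transposition vectors in the self-dual
form. We rely on the following four known results.

\medskip
(A) The map $e\mapsto\tau_e$ is a bijection from the Ising vectors of
$V^\natural$ onto the class $2A$ of $\M$ \cite{m1,hoehn}. In
particular, $\M$ is transitive on the transposition vectors. These
satisfy $t*t=64t$, $\la t,t\ra=256$ and $\la t,\om\ra=8$. There are
pairs $t,t'$ whose involutions have product in $3A$, and for them
$\la t,t'\ra=13$ \cite{c1}. There are also $48$ transposition vectors
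with pairwise products and inner products zero \cite{dmz}.

\medskip
(B) There is an $\M$-invariant $\Z$-form
$V^\natural_\Z=\bigoplus_n M_n$ of $V^\natural$ which contains
$\mathbf 1$ and $\om$, is closed under all the products $v_nw$, and
has each $M_n$ unimodular for the invariant bilinear form. The lattice
$M_2$ is positive definite \cite{car}.

\medskip
(C) Let $z$ be a $2B$-involution. Then $\hat H^1(\la z\ra,M_n)=0$ for
even $n$. This is part of the case $p=2$ of modular Moonshine
\cite[Section 5]{br}, which holds unconditionally by \cite{car}. The
traces of $z$ on $V_2^\natural$ and $V_3^\natural$ are $276$ and
$-2048$ \cite{flm}.

\medskip
(D) A module in characteristic $p$ on which $\M$ acts nontrivially has
dimension at least $196882$, and at least $196883$ if $p\ge5$
\cite{gs,jansen}.

\medskip
Since $\M$ is perfect, it acts trivially on any module whose
composition factors are all trivial. From now on we put $M=M_2$. It
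has rank $196884$.

\begin{lemma}\label{omega}
$(1)$\ $\om/2\notin M$.

$(2)$\ Let $\bar\om^\perp$ be the orthogonal complement of $\bar\om$
in $\bar M$. Then $W=\bar\om^\perp/\F_2\bar\om$ is a simple
$\F_2\M$-module of dimension $196882$. The only nonzero fixed vector
in $\bar\om^\perp$ is $\bar\om$.

$(3)$\ $\la v,v\ra\equiv\la v,\om\ra\pmod 2$ for all $v\in M$.
\end{lemma}

\begin{proof}
The operator $(\om/2)_1$ acts on $V^\natural_3\neq0$ as $3/2$, so it
does not preserve $M_3$. This proves (1). Hence $\bar\om$ is a nonzero
isotropic vector and $\dim W=196882$. A finite group acting faithfully
on $M$ and trivially on $\bar M$ is a $2$-group. Thus $\M$ acts
nontrivially on $\bar M$, and so on $W$. Now (2) follows from (D).

The linear function $v\mapsto\la v,v\ra$ on $\bar M$ is the pairing
with a fixed vector $\bar c$. We have $\bar c\ne0$, since the rank of
a positive definite even unimodular lattice is divisible by $8$.
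Moreover $\la\bar c,\bar\om\ra=\la\bar\om,\bar\om\ra=0$. Therefore
$\bar c=\bar\om$ by (2).
\end{proof}

Let $K$ be the lattice spanned by the differences of transposition
vectors. It is orthogonal to $\om$.

\begin{lemma}\label{K}
$(1)$\ The inner products of vectors of $K$ are integers with greatest
common divisor $1$.

$(2)$\ $K$ has no nonzero quotient on which $\M$ acts trivially.

$(3)$\ $K\subset M$.
\end{lemma}

\begin{proof}
(1) By \cite{c1}, the inner product of two transposition vectors is
one of $256,32,13,8,6,5,4,0$. These are the labels of McKay's diagram
multiplied by $2^{10}$ (cf. \cite{lyy}). Let $t,t',t''$ correspond to
the three involutions of a dihedral group of type $3A$. Then
$\la t-t',t-t''\ra=243$. On the other hand, the difference of two
orthogonal transposition vectors has norm $512$.

(2) Let $I$ be the augmentation ideal of $\Z\M$. Then $K=It$ by
transitivity, and $I^2=I$ since $\M$ is perfect. Thus $IK=K$.

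(3) An automorphism $\gamma$ of the field $\C$ acts semilinearly on
$V^\natural=\C\otimes V^\natural_\Z$. It preserves the products and
commutes with $\M$. For an Ising vector $e$, the vector $\gamma e$ is
therefore an Ising vector with
$\tau_{\gamma e}=\gamma\tau_e\gamma^{-1}=\tau_e$. By (A) we get
$\gamma e=e$ for all $\gamma$, that is, $e\in\Q M$.

Let $c$ be the least positive rational number with $cK\subset M$. By
(1), $c^2$ is an integer, and hence so is $c$. Suppose that a prime
$p$ divides $c$. Then the image of $cK$ in $M/pM$ is totally
isotropic, so its dimension is at most $98442$. By (D), $\M$ acts
trivially on it, and by (2) it is zero. This gives $(c/p)K\subset M$,
a contradiction. Hence $c=1$.
\end{proof}

\begin{proposition}\label{tinM}
Every transposition vector $t$ lies in $M$.
\end{proposition}

\begin{proof}
Choose $t',t''$ so that the products of $t,t',t''$ in pairs vanish.
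Then $64t=(t-t')*(t-t'')\in M$. Let $j\ge0$ be minimal with
$2^jt\in M$, and suppose that $j\ge1$. The class of $2^jt$ in $\bar M$
is nonzero and orthogonal to $\bar\om$. It is fixed by $\M$ because
$2^jK\subset2M$. By Lemma \ref{omega}, $2^jt=\om+2v$ for some
$v\in M$, and
\[
4^j\cdot256=12+4\big(\la v,\om\ra+\la v,v\ra\big)\equiv4\pmod 8 .
\]
This is impossible. Thus $j=0$.
\end{proof}

\section{Sublattices $\sqrt2E_8$ and the Tate cohomology of a
$2B$-involution}\label{S3}

In this section, we use the Ising vectors \eqref{eq:ehat} to compute
the Tate cohomology of $W$. We recall from \cite{flm} that
$V^\natural=V_\Lambda^+\oplus V_\Lambda^{T,+}$, where $V_\Lambda^+$ is
the fixed subalgebra of a lift $\theta$ of $-1$. The automorphism $z$
which is $1$ on the first summand and $-1$ on the second is of class
$2B$. Its centralizer $C$ has shape $2^{1+24}.Co_1$, and
$O_2(C)/\la z\ra$ is isomorphic to the simple $\F_2Co_1$-module $\bL$.
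The group $C$ acts on $V_\Lambda^+$ through the lifts of the
isometries of $\Lambda$ to the double cover $\hat\Lambda$.

\subsection{The exterior square of $\bL$}
The inner product $(\,\cdot\,,\cdot\,)$ of $\Lambda$ makes $\bL$ a
symplectic space. It induces a nondegenerate form on $\ext\bL$ by
\begin{equation}\label{eq:wedge}
\la\al\wedge\be,\gamma\wedge\delta\ra
=(\al,\gamma)(\be,\delta)+(\al,\delta)(\be,\gamma).
\end{equation}
Let $b=\sum_{i=1}^{12}\al_i\wedge\be_i$ for a symplectic basis
$\al_i,\be_i$. Then $\la b,\al\wedge\be\ra=(\al,\be)$, so $b$ is
invariant and $\la b,b\ra=0$. We put
\[
Q=b^\perp/\F_2b .
\]
It is an $\F_2Co_1$-module of dimension $274$ with a nondegenerate
invariant form. The next lemma is known, and we include a short proof.

\begin{lemma}\label{Qsimple}
The $\F_2Co_1$-module $Q$ is simple.
\end{lemma}

\begin{proof}
We use the subgroup $3^6{:}2.M_{12}$ (cf. \cite{atlas},
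\cite[Chapter 10]{cs}). The group $D=3^6$ is the ternary Golay code.
It acts on $\C\otimes\Lambda$ with the $24$ characters $\pm\chi_i$,
written additively, where the $\chi_i$ are the coordinate functions.
After extending scalars, $\ext\bL$ is thus the sum of the $264$
characters $\pm\chi_i\pm\chi_j$, $i<j$, and of $12$ lines fixed by
$D$, one for each coordinate. These $264$ characters are distinct and
nontrivial, since the code is self-dual of minimum weight $6$. They
form one orbit under $2.M_{12}$.

Hence one composition factor of the $\F_2Co_1$-module $\ext\bL$
contains all $264$ characters, and the remaining factors of $Q$ have
total dimension at most $10$. They are trivial, because $Co_1$ is
simple and $23$ does not divide $|GL_{10}(2)|$. An element $x$ of
order $11$ in $2.M_{12}$ has two orbits on the $12$ lines. So the
group $D\la x\ra$, which has odd order, fixes a subspace of dimension
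at most $2$ in $\ext\bL$. It follows that $\F_2b$ and
$\ext\bL/b^\perp$ are the only trivial composition factors.
\end{proof}

Let $E$ be a sublattice of $\Lambda$ isometric to $\sqrt2E_8$, and let
$\om_E$ be the Virasoro element of $V_E$. Since $E$ is doubly even,
there is a homomorphic section $\eta:E\to\hat\Lambda$, and $\theta$
maps $e^{\eta(\lambda)}$ to $e^{\eta(-\lambda)}$. By \eqref{eq:ehat},
\begin{equation}\label{eq:tE}
t_{E,\eta}=2\om_E+\sum_{\lambda\in E,\ (\lambda,\lambda)=4}
e^{\eta(\lambda)}
\end{equation}
is a transposition vector in $V_\Lambda^+$ (cf. \cite{lyy,ls}). A
change of $\eta$ twists this vector by a character $E\to\{\pm1\}$. Let
$T$ be the $\Z$-span of all the $t_{E,\eta}$. It is invariant under
$C$.

\begin{lemma}\label{pi}
There is a surjective $C$-homomorphism $\pi:T\to Q$ such that
$\la\pi(v),\pi(w)\ra\equiv\la v,w\ra\pmod2$ for all $v,w\in T$.
\end{lemma}

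\begin{proof}
Let $S$ be the $\Z$-span of the vectors $\al(-1)\be(-1)\mathbf 1$ with
$\al,\be\in\Lambda$. It is the symmetric square of $\Lambda$, and its
inner product is given by the right hand side of \eqref{eq:wedge}.
Hence the $C$-homomorphism
\[
\rho:S\to\ext\bL,\qquad
\al(-1)\be(-1)\mathbf 1\mapsto\bar\al\wedge\bar\be
\]
preserves inner products modulo $2$.

Take a basis $\lambda_1,\dots,\lambda_8$ of $E$ whose Gram matrix is
twice the Cartan matrix of $E_8$. The inverse $(a_{ij})$ of the Cartan
matrix is integral and unimodular with even diagonal. Therefore
\[
2\om_E=\sum_i\frac{a_{ii}}2\lambda_i(-1)^2\mathbf 1
+\sum_{i<j}a_{ij}\lambda_i(-1)\lambda_j(-1)\mathbf 1\in S,
\]
and its image under $\rho$ is
$w_E=\sum_{i<j}a_{ij}\bar\lambda_i\wedge\bar\lambda_j$. Each nonzero
class of $E/2E$ contains a vector of norm $4$ or $8$, while $2\Lambda$
has minimum norm $16$. So the $\bar\lambda_i$ are linearly
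independent, and the bivector $w_E$ has rank $8$. In particular
$w_E\notin\F_2b$. On the other hand $w_E\in b^\perp$, since all inner
products in $E$ are even.

The orthogonal projection onto $\C S$ commutes with $C$ and sends
$t_{E,\eta}$ to $2\om_E$. Composing it with $\rho$, we obtain a
nonzero $C$-homomorphism $\pi:T\to Q$, which is surjective by Lemma
\ref{Qsimple}. Finally, \eqref{eq:tE} gives
\[
\la t_{E,\eta},t_{E',\eta'}\ra=\la2\om_E,2\om_{E'}\ra
+\sum_{\lambda\in E\cap E',\ (\lambda,\lambda)=4}\pm1 .
\]
The last sum has an even number of terms, and so it is even.
\end{proof}

\subsection{Tate cohomology}
Let $G$ be a subgroup of $C$ containing $z$. For a finite dimensional
$\F_2G$-module $X$, the operator $1+z$ has square zero, and we define
the $G/\la z\ra$-module
\[
\HH(X)=\ker(1+z)/\im(1+z).
\]
An exact sequence $0\to X'\to X\to X''\to0$ gives an exact sequence of
$G$-modules
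\begin{equation}\label{eq:les}
\HH(X'')\xrightarrow{\ \partial\ }\HH(X')\to\HH(X)\to\HH(X'')
\xrightarrow{\ \partial\ }\HH(X').
\end{equation}
The following standard property is basic to modular Moonshine (cf.
\cite{br}).

\begin{lemma}\label{tensor}
The functor $\HH$ commutes with direct sums and tensor products. A
nondegenerate invariant form on $X$ induces one on $\HH(X)$.
\end{lemma}

\begin{proof}
The assertion on sums is clear. The map
$[x]\otimes[x']\mapsto[x\otimes x']$ from $\HH(X)\otimes\HH(X')$ to
$\HH(X\otimes X')$ is well defined and commutes with $G$. To see that
it is bijective we may restrict to $\la z\ra$, and assume that each of
$X,X'$ is trivial or free. If one of them is free, then both sides
vanish. If both are trivial, then the map is the identity. For the
last assertion, note that $1+z$ is self-adjoint, so that its image is
the orthogonal complement of its kernel.
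\end{proof}

\begin{lemma}\label{dim}
We have $\dim\HH(\bar M)=276$ and $\dim\HH(W)=274$.
\end{lemma}

\begin{proof}
A $\Z\la z\ra$-lattice $N$ is a direct sum of $a_+$ trivial lattices,
$a_-$ sign lattices, and a free module. Then
$\dim\hat H^1(\la z\ra,N)=a_-$, the trace of $z$ is $a_+-a_-$, and
$\dim\HH(\bar N)=a_++a_-$. Thus (C) gives $\dim\HH(\bar M)=276$ and
$\HH(\bar M_3)\ne0$.

We claim that the class $[\bar\om]\in\HH(\bar M)$ is nonzero. If
$\bar\om=(1+z)v$, then any $z$-fixed $w\in\bar M_3$ satisfies
\[
w=3w=\bar\om_1w=(1+z)(v_1w),
\]
which contradicts $\HH(\bar M_3)\ne0$.

By Lemma \ref{tensor}, pairing with $[\bar\om]$ maps $\HH(\bar M)$
onto $\F_2$. Applying \eqref{eq:les} to $\bar\om^\perp\subset\bar M$,
we see that $\HH(\bar\om^\perp)$ is the kernel of this map, of
dimension $275$. The map $\HH(\F_2\bar\om)\to\HH(\bar\om^\perp)$ is
injective by the claim. A second application of \eqref{eq:les} shows
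that its cokernel is $\HH(W)$.
\end{proof}

\begin{proposition}\label{HW}
As $C$-modules, $\HH(W)\cong Q$.
\end{proposition}

\begin{proof}
Each $t_{E,\eta}$ lies in $M$ by Proposition \ref{tinM}. It is fixed
by $z$ and has even inner product with $\om$. Taking classes therefore
defines a $C$-homomorphism $\kappa:T\to\HH(W)$ which preserves inner
products modulo $2$. If $\kappa(v)=0$, then $\la v,T\ra\subset2\Z$. By
Lemma \ref{pi}, $\pi(v)$ is then orthogonal to all of $Q$, and so
$\pi(v)=0$. Hence $Q$ is a quotient of the submodule $\kappa(T)$ of
$\HH(W)$. Since $\dim Q=274=\dim\HH(W)$, the assertion follows.
\end{proof}

This determines the composition factors of the Tate cohomology for
every invariant lattice in weight two.

\begin{proposition}\label{HN}
Let $N$ be any $\M$-invariant $\Z$-form of the vector space
$V_2^\natural$. The composition factors of the $C$-module
$\HH(\bar N)$ are $Q$ and $\epsilon$ trivial modules, where
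$\epsilon=\epsilon(N)$ is $0$ or $2$. We have $\epsilon(M)=2$.
Moreover, $C$ acts on $\HH(\bar N)$ through $Co_1$.
\end{proposition}

\begin{proof}
By the Brauer--Nesbitt theorem, $\bar N$ has the same composition
factors as $\bar M$, namely $W$ and two trivial modules. In
\eqref{eq:les}, the composition factors of $\HH(X)$ are those left
after removing the factors of $\im\partial$ from both $\HH(X')$ and
$\HH(X'')$. Apply this along a composition series of $\bar N$. The
factor $Q$ occurs only once, so it survives. The two trivial factors
either both survive or cancel each other. Lemma \ref{dim} gives
$\epsilon(M)=2$.

The group $O_2(C)$ acts trivially on the factors $X_i$ of a
composition series of $\HH(\bar N)$. Its image in $GL(\HH(\bar N))$
thus has a $C$-invariant series whose factors are subquotients of the
modules $\Hom(X_i,X_j)$, $i\neq j$. Each of these modules is trivial
or isomorphic to $Q$. But $z$ acts trivially, so the image is also a
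quotient of the simple module $\bL$ of dimension $24$. Hence the image
is trivial.
\end{proof}

\section{Miyamoto involutions and the sublattice
$\sqrt2{E_8}^3$}\label{S4}

In this section, we define the group $G_0$ and decompose
$\HH(\bar N)$ under it. We start from the construction of $\Lambda$
out of three copies of $E_8$.

Let $y$ be the square of a Coxeter element of the Weyl group of $E_8$.
Its eigenvalues are the primitive $15$-th roots of unity. Over $\Z_2$
its characteristic polynomial is a product of two quartics which are
coprime modulo $2$. Accordingly
\[
\Z_2\otimes E_8=\Phi\oplus\Psi,
\]
where $y$ has eigenvalues $\zeta,\zeta^2,\zeta^4,\zeta^8$ on $\Phi$
and their inverses on $\Psi$, for a primitive $15$-th root of unity
$\zeta$. Note that
\begin{equation}\label{eq:15}
i+j\not\equiv0\pmod{15}\qquad\text{for all } i,j\in\{1,2,4,8\}.
\end{equation}
Hence $\Phi$ and $\Psi$ are totally isotropic, and $\bar\Phi,\bar\Psi$
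are complementary totally singular subspaces of $E_8/2E_8$. By
\cite{lm}, we may identify the Leech lattice with
\[
\Lambda=\{(x_1,x_2,x_3)\in {E_8}^3\mid \bar x_i=\varphi_i+\psi,\
\varphi_i\in\bar\Phi,\ \psi\in\bar\Psi,\
\varphi_1+\varphi_2+\varphi_3=0\},
\]
where the inner product of ${E_8}^3$ is halved. The three copies of
$2E_8$ are mutually orthogonal sublattices
$E^{(1)},E^{(2)},E^{(3)}$ isometric to $\sqrt2E_8$.

For $i=1,2$, choose an Ising vector $\hat e^{(i)}$ of the form
\eqref{eq:ehat} in $V_{E^{(i)}}^+$, and let $\tau_i$ be its Miyamoto
involution. We put
\[
G_0=\la z,\tau_1,\tau_2\ra\le\M .
\]
Each generator fixes $\hat e^{(1)}$ and $\hat e^{(2)}$, so the three
generators commute. By \cite[Lemma 4.1]{lyy}, the Miyamoto involution
of $\hat e^{(i)}$ on $V_\Lambda$ acts on the weight one space
$\C\otimes\Lambda$ as $-1$ on $E^{(i)}$. It acts as $1$ on the
orthogonal complement, which is annihilated by $\hat e^{(i)}_1$. Thus
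$G_0$ is elementary abelian of order $8$, and $G_0/\la z\ra$ maps
isomorphically onto the image in $Co_1=O(\Lambda)/\{\pm1\}$ of the
four-group $F$ of even sign changes of $(x_1,x_2,x_3)$. We identify
$G_0/\la z\ra$ with $F$.

Let $J$ be the group generated by $F$ and the cyclic permutation of
the three coordinates. It is an alternating group of degree $4$.
Letting $y$ act diagonally, we obtain a subgroup $J\times\la y\ra$ of
$O(\Lambda)$.

Let $\Omega^n$, $n\in\Z$, be the Heller translates of the trivial
$\F_2F$-module. Thus $\Omega^0=\F_2$, $\Omega^1$ is the augmentation
ideal of $\F_2F$, and
\begin{equation}\label{eq:heller}
\dim\Omega^n=2|n|+1,\quad(\Omega^n)^*\cong\Omega^{-n},\quad
\Omega^m\otimes\Omega^n\cong\Omega^{m+n}\oplus(\text{free}).
\end{equation}

\begin{lemma}\label{QF}
$(1)$\ As $F$-modules, $\bL\cong4\,\Omega^1\oplus4\,\Omega^{-1}$ and
\[
Q\cong6\,\Omega^2\oplus4\,\Omega^1\oplus14\,\Omega^0\oplus
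4\,\Omega^{-1}\oplus6\,\Omega^{-2}\oplus(\text{free}).
\]

$(2)$\ As a $J$-module, the fixed space $Q^y$ is the sum of a trivial
module and a projective module.
\end{lemma}

\begin{proof}
Let
\[
A=\{n\in\Z^3\mid n_1+n_2+n_3\in2\Z\},\qquad
B=\{n\in\Z^3\mid n_1\equiv n_2\equiv n_3\bmod2\}.
\]
Then $\Z_2\otimes\Lambda=(\Phi\otimes A)\oplus(\Psi\otimes B)$, where
$y$ acts on the first tensor factors and $J$ on the second. Both
summands are totally isotropic. Hence, as $J\times\la y\ra$-modules,
\[
\bL=X\oplus X^*,\qquad X=\bar\Phi\otimes\bar A .
\]
Consider the $F$-homomorphism $\Z F\to\Q^3$ given by
$g\mapsto g(\frac12,\frac12,\frac12)$. It sends the three elements
$1-g$, $g\neq1$, to $(0,1,1)$, $(1,0,1)$, $(1,1,0)$, which form a
basis of $A$. So $A$ is isomorphic to the augmentation ideal of
$\Z F$, and $\bar A\cong\Omega^1$. This proves the assertion on $\bL$.

Now $\ext\bL=\ext X\oplus\End X\oplus\ext X^*$. Here $b$ is the
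identity of $\End X$, and pairing with $b$ is the trace on $\End X$
and zero on the other two summands. Since $\bar A$ has odd dimension,
$\End\bar A=\F_2\cdot1\oplus P$, where $P$ consists of the
endomorphisms of trace zero. By \eqref{eq:heller}, $P$ is free over
$F$, and hence projective over $J$. We obtain
\begin{equation}\label{eq:Qdec}
Q\cong\ext X\oplus\ext X^*\oplus
\big(\mathfrak{sl}(\bar\Phi)/\F_2\cdot1\big)\oplus
\big(\End\bar\Phi\otimes P\big)
\end{equation}
as $J\times\la y\ra$-modules. The third summand is a trivial
$J$-module of dimension $14$. Since $\bar A$ has dimension $3$ over
$\F_2$, we have $\ext\bar A\cong\bar A^*$. Therefore, as $F$-modules,
\[
\ext X\cong6\,(\bar A\otimes\bar A)\oplus4\,\ext\bar A
\cong6\,\Omega^2\oplus4\,\Omega^{-1}\oplus(\text{free}).
\]
Together with its dual, this proves (1). By \eqref{eq:15}, $y$ has no
nonzero fixed vector in the first two summands of \eqref{eq:Qdec}.
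This proves (2).
\end{proof}

\begin{proposition}\label{split}
Let $N$ and $\epsilon$ be as in Proposition \ref{HN}. Then
$\HH(\bar N)\cong Q\oplus\epsilon\,\Omega^0$ as $F$-modules.
\end{proposition}

\begin{proof}
Put $Y=\HH(\bar N)$. By Proposition \ref{HN}, it is a module for
$J\times\la y\ra$ with a series whose factors are $Q$ and $\epsilon$
trivial modules. As $y$ has odd order, $Y=[Y,y]\oplus Y^y$, and both
summands are exact functors of $Y$. Thus $[Y,y]\cong[Q,y]$, and the
$J$-module $Y^y$ has a series with factors $Q^y$ and $\epsilon$
trivial modules.

Write $Q^y$ as the sum of a trivial module and a projective module
$P'$, by Lemma \ref{QF}. Since $P'$ is both projective and injective,
$Y^y\cong P'\oplus Y'$ for a $J$-module $Y'$ with only trivial
composition factors. Then $J$ acts on $Y'$ through a $2$-group. But
$J$ has no nontrivial quotient which is a $2$-group, so $Y'$ is
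trivial. Hence $Y^y\cong Q^y\oplus\epsilon\,\Omega^0$.
\end{proof}

\section{A family of series which are not Hauptmoduln}\label{S5}
In this section, we construct the homomorphisms $\phi_s$ and prove the
main theorem. Let $k$ be an algebraic closure of $\F_2$. The
indecomposable $kF$-modules of odd dimension are exactly the modules
$k\otimes\Omega^n$. Those of even dimension span an ideal of the
representation ring of $kF$ (\cite{conlon}, see also \cite{bc}). In
view of \eqref{eq:heller}, for each $s\in\C^\times$ this ring has a
homomorphism $\psi_s$ to $\C$ which sends $k\otimes\Omega^n$ to $s^n$
and every indecomposable module of even dimension to $0$.

Let $G_0\le G\le\M$. For a $\Z G$-lattice $N$, we restrict $\bar N$ to
$G_0$, regard $\HH(\bar N)$ as a module for $F=G_0/\la z\ra$, and
define
\begin{equation}\label{eq:phi}
\phi_s(N)=\psi_s\big(k\otimes\HH(\bar N)\big).
\end{equation}
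By Lemma \ref{tensor}, $\phi_s$ is a ring homomorphism
$\Rep_\Z(G)\to\C$.

We need a classical bound.

\begin{lemma}\label{bound}
If $f=q^{-1}+\sum_{n\ge0}a_nq^n$, $q=e^{2\pi\sqrt{-1}\tau}$, is a
Hauptmodul, then $|a_1|\le e^{4\pi}<286752$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a discrete group whose orbits are the fibers of $f$.
For every $\tau$ there is $\gamma\in\Delta$ with
$\gamma\tau=\tau+1$. Since $\Delta$ is countable, it contains the
translation by $1$. An element of $\Delta$ fixing $\infty$ is a
translation by an integer, because $f\sim q^{-1}$. By Shimizu's lemma
\cite{shimizu}, every other element $\gamma$ has lower left entry of
absolute value at least $1$, so that
$\operatorname{Im}\gamma\tau\le1/\operatorname{Im}\tau$. Hence $f$ is
an injective function of $q$ for $0<|q|<r=e^{-2\pi}$. Gronwall's area
theorem, applied to $w^{-1}+\sum_n r^{n+1}a_nw^n$ on $0<|w|<1$, gives
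$r^2|a_1|\le1$.
\end{proof}

\begin{theorem}\label{main}
Let $\bigoplus_{n\ge0}N_n$ be any $\M$-invariant graded $\Z$-form of
$V^\natural$, and let $G_0\le G\le\M$. Put $u=s+s^{-1}$. Then
\[
\sum_{n\ge0}\phi_s(N_n)\,q^{n-1}
=q^{-1}+(6u^2+4u+2+\epsilon)\,q+\cdots,
\]
where $\epsilon=\epsilon(N_2)\in\{0,2\}$. This series is not a
Hauptmodul for any real $u\ge219$.

For the self-dual form $V^\natural_\Z$ we have $\epsilon=2$, and all
the coefficients lie in $\Z[u]$. They are nonnegative integers when
$u$ is an integer with $u\ge2$. In particular, the Carnahan--Urano
conjecture is false for every $G$ containing $G_0$.
\end{theorem}

\begin{proof}
We have $\phi_s(N_0)=1$ and $N_1=0$. By Lemma \ref{QF} and Proposition
\ref{split},
\[
\phi_s(N_2)=6(s^2+s^{-2})+4(s+s^{-1})+14+\epsilon
=6u^2+4u+2+\epsilon .
\]
For $u\ge219$ this exceeds $6\cdot219^2=287766$. So the series is not
a Hauptmodul by Lemma \ref{bound}.

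For $V_\Z^\natural$, Proposition \ref{HN} gives $\epsilon=2$. By
definition, $\phi_s(M_n)$ is a Laurent polynomial in $s$ with
nonnegative integer coefficients. The module $\HH(\bar M_n)$ is
self-dual by Lemma \ref{tensor}. Thus this polynomial is invariant
under $s\mapsto s^{-1}$, and so it lies in $\Z[u]$. If $u\ge2$, then
$s>0$ and its value is nonnegative.
\end{proof}

A module is called \emph{algebraic} if its class in the representation
ring is a root of a nonzero polynomial with integer coefficients. The
ring homomorphisms to $\C$ take only finitely many values on such a
class. Since $\psi_s(k\otimes Q)$ is not constant in $s$, Proposition
\ref{HW} and Theorem \ref{main} have the following consequence.

\begin{corollary}
The simple $\F_2\M$-module $W$ of dimension $196882$ is not algebraic.
No $\M$-invariant $\Z$-form of $V_2^\natural$ is algebraic. Both
statements remain true after restriction to $G_0$.
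\end{corollary}

\begin{remark}
Theorem \ref{main} holds as well with coefficients in any subring $R$
of $\C$ in which $2$ is not a unit. One takes for $k$ an algebraic
closure of a residue field of $R$ of characteristic $2$, and sets
$\phi_s(N)=\psi_s(\HH(k\otimes_RN))$. The value on $R\otimes N_n$ is
the same as before. Since $\phi_s$ is defined on the whole
representation ring, the conjecture also fails for every subring which
contains the homogeneous pieces of the form. Our argument does not
decide the conjecture for cyclic groups or for groups of odd order.
\end{remark}

\section{The Conway--Norton lattice}\label{S6}
In this section, we apply the results of Section \ref{S2} to the
lattice of Conway and Norton. Let $\iota=\om/2$ be the identity of the
Griess algebra. Let $L$ be the $\Z$-span of $\iota$ and of all $t$ and
$t*t'$, where $t,t'$ are transposition vectors. By Lemma \ref{omega},
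the even sublattice of $M$ is
\[
M^{\ev}=\{v\in M\mid\la v,\iota\ra\in\Z\},
\]
and it has index $2$ in $M$.

\begin{theorem}\label{CN}
We have $L=M^{\ev}+\Z\iota$. This lattice is unimodular and closed
under multiplication.
\end{theorem}

\begin{proof}
Put $L'=M^{\ev}+\Z\iota$. It is integral since $\la\iota,\iota\ra=3$.
As $2\iota\in M^{\ev}$ and $\iota\notin M$, it contains $M^{\ev}$ with
index $2$. Thus $L'$ is unimodular. For $v,w\in M$ we have $v*w\in M$
and $\la v*w,\iota\ra=\la v,w\ra\in\Z$, so that $M*M\subset M^{\ev}$.
Hence $L'$ is closed under multiplication. Every transposition vector
lies in $M^{\ev}$ by Proposition \ref{tinM}, since $\la t,\iota\ra=4$.
Therefore $L\subset L'$.

It remains to show that $L$ maps onto $X=L'/pL'$ for every prime $p$.
By Lemma \ref{K}, the image of $K$ in $X$ is nonzero and $\M$ acts
nontrivially on it. By (D), the orthogonal complement $Y$ of the image
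of $L$ has dimension at most $2$, and so it consists of fixed vectors.
It lies in the hyperplane $\iota^\perp$ of $X$. This hyperplane
contains the image of $K$ and is therefore a nontrivial module. We
prove that $Y=0$.

If $p\ge5$, then $\iota^\perp$ is simple by (D). Hence $Y=0$.

If $p=3$, then $\iota^\perp/\F_3\iota$ is simple by (D), and so
$Y\subset\F_3\iota$. Since $\la\iota,t\ra=4$, we get $Y=0$.

If $p=2$, then the fixed space of $\iota^\perp$ has dimension at most
$1$ by (D). Let $c\in X$ be the fixed vector such that
$\la c,v\ra=\la v,v\ra$ for all $v\in X$. Then $c+\iota$ is a fixed
vector in $\iota^\perp$. Take a pair $t,t'$ of type $3A$. The vector
$t*t'$ lies in $M^{\ev}$ and so has even norm. Therefore
\[
\la c+\iota,t*t'\ra\equiv\la t*t',t*t'\ra+\la t,t'\ra
\equiv13\equiv1\pmod2 .
\]
Thus $c+\iota$ spans the fixed space of $\iota^\perp$ and does not lie
in $Y$. Hence $Y=0$, and the proof is complete.
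\end{proof}

\begin{thebibliography}{99}
\bibitem{bc}
D. J. Benson and J. F. Carlson, Nilpotent elements in the Green ring,
\emph{J. Algebra} \textbf{104} (1986), 329--350.

\bibitem{bp}
D. J. Benson and R. A. Parker, The Green ring of a finite group,
\emph{J. Algebra} \textbf{87} (1984), 290--331.

\bibitem{b1}
R. E. Borcherds, Monstrous moonshine and monstrous Lie superalgebras,
\emph{Invent. Math.} \textbf{109} (1992), 405--444.

\bibitem{b3}
R. E. Borcherds, Modular moonshine III, \emph{Duke Math. J.}
\textbf{93} (1998), 129--154.

\bibitem{br}
R. E. Borcherds and A. J. E. Ryba, Modular moonshine II, \emph{Duke
Math. J.} \textbf{83} (1996), 435--459.

\bibitem{car}
S. Carnahan, A self-dual integral form of the Moonshine module,
\emph{SIGMA} \textbf{15} (2019), 030, 36 pages.

\bibitem{cu}
S. Carnahan and S. Urano, Monstrous Moonshine for integral group
rings, \emph{Int. Math. Res. Not.} (2024).

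\bibitem{conlon}
S. B. Conlon, Certain representation algebras, \emph{J. Austral. Math.
Soc.} \textbf{5} (1965), 83--99.

\bibitem{c1}
J. H. Conway, A simple construction for the Fischer--Griess monster
group, \emph{Invent. Math.} \textbf{79} (1985), 513--540.

\bibitem{atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A.
Wilson, \emph{ATLAS of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem{cn}
J. H. Conway and S. P. Norton, Monstrous Moonshine, \emph{Bull. London
Math. Soc.} \textbf{11} (1979), 308--339.

\bibitem{cs}
J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and
Groups}, 3rd ed., Springer, New York, 1999.

\bibitem{craven}
D. A. Craven, On tensor products of simple modules for simple groups,
\emph{Algebr. Represent. Theory} \textbf{16} (2013), 377--404.

\bibitem{dg}
C. Dong and R. L. Griess, Integral forms in vertex operator algebras
which are invariant under finite groups, \emph{J. Algebra}
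\textbf{365} (2012), 184--198.

\bibitem{dlmn}
C. Dong, H. Li, G. Mason and S. P. Norton, Associative subalgebras of
the Griess algebra and related topics, \emph{The Monster and Lie
Algebras}, de Gruyter, Berlin, 1998, pp. 27--42.

\bibitem{dmz}
C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro algebra
and the moonshine module, \emph{Proc. Sympos. Pure Math.} \textbf{56},
Part 2, Amer. Math. Soc., 1994, pp. 295--316.

\bibitem{flm}
I. B. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem{gs}
R. L. Griess and S. D. Smith, Minimal dimensions for modular
representations of the Monster, \emph{Comm. Algebra} \textbf{22}
(1994), 6279--6294.

\bibitem{hoehn}
G. H\"ohn, The group of symmetries of the shorter Moonshine module,
\emph{Abh. Math. Semin. Univ. Hambg.} \textbf{80} (2010), 275--283.

\bibitem{jansen}
C. Jansen, The minimal degrees of faithful representations of the
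sporadic simple groups and their covering groups, \emph{LMS J. Comput.
Math.} \textbf{8} (2005), 122--144.

\bibitem{ls}
C. H. Lam and H. Shimakura, Ising vectors in the vertex operator
algebra $V_\Lambda^+$ associated with the Leech lattice $\Lambda$,
\emph{Int. Math. Res. Not.} (2007).

\bibitem{lyy}
C. H. Lam, H. Yamada and H. Yamauchi, Vertex operator algebras,
extended $E_8$ diagram, and McKay's observation on the Monster simple
group, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 4107--4123.

\bibitem{lm}
J. Lepowsky and A. Meurman, An $E_8$-approach to the Leech lattice and
the Conway group, \emph{J. Algebra} \textbf{77} (1982), 484--504.

\bibitem{m1}
M. Miyamoto, Griess algebras and conformal vectors in vertex operator
algebras, \emph{J. Algebra} \textbf{179} (1996), 523--548.

\bibitem{ryba}
A. J. E. Ryba, Modular Moonshine?, \emph{Contemp. Math.} \textbf{193},
Amer. Math. Soc., 1996, pp. 307--336.

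\bibitem{shimizu}
H. Shimizu, On discontinuous groups operating on the product of the
upper half planes, \emph{Ann. of Math.} \textbf{77} (1963), 33--71.
\end{thebibliography}

\end{document}
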